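\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Finite time blow-up for the fractional Euler alignment system in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pressureless Euler system with a fractional alignment force of order $\alpha$ is globally regular in one dimension, and for unidirectional flows in any dimension, provided that there is no vacuum initially. We show that general multi-dimensional flows can blow up. For large dimensions and small $\alpha>0$, we construct a periodic solution whose density both becomes unbounded and approaches zero in a finite time. The initial velocity is smooth, the initial density is H\"older continuous and strictly positive, and so is regular enough for $\nabla\cdot u_0-\Lambda^\alpha\rho_0$ to be H\"older continuous. There is no external force. As a consequence, the density bounds behind the one-dimensional theory fail in high dimensions, even for smooth solutions. The singularity is produced by an infinite sequence of near-collapses, each of which prepares the next one through the alignment force.
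\end{abstract}

\section{Introduction}

\subsubsection*{The Euler alignment system}

In the Cucker-Smale model \cite{CS}, every agent relaxes its velocity toward the velocities of the others, at a rate $\phi$ that depends on their distance. When the agents are numerous and have a single velocity at each point, their density $\rho$ and velocity $u$ solve the Euler alignment system \cite{HT}:
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{rho}\\
&\partial_tu+u\cdot\nabla u=\int_{\R^d}\phi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy.\label{u}
\end{align}
A bounded kernel prevents shocks only for data below a critical threshold \cite{CCTT,TT}. We consider periodic solutions and the singular kernel
\[
\phi(x)=c_{d,\alpha}|x|^{-d-\alpha},\qquad 0<\alpha<1,
\]
normalized so that the right side of \eqref{u} is $u\Lambda^\alpha\rho-\Lambda^\alpha(\rho u)$, with $\Lambda=(-\Delta)^{1/2}$.

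\subsubsection*{The one-dimensional theory}

A dissipation of order $\alpha<1$ does not stop shocks in the Burgers equation. Nevertheless, Do, Kiselev, Ryzhik and Tan \cite{DKRT} proved that in one dimension all smooth periodic solutions of \eqref{rho}-\eqref{u} with $\rho_0>0$ are global. See Shvydkoy and Tadmor \cite{ST1,ST3} for another proof and for $1\le\alpha<2$. The argument rests on the function
\[
G=\nabla\cdot u-\Lambda^\alpha\rho .
\]
When $d=1$, the ratio $G/\rho$ is transported by the flow. This gives upper and lower bounds on the density that depend only on time and on the $L^\infty$ norms of $\rho_0$, $1/\rho_0$ and $G_0$. Leslie \cite{L} constructed global weak solutions under such bounds on the data alone. The positivity of $\rho_0$ cannot be dropped: if $\rho_0$ vanishes somewhere, singularities may form \cite{AC,T}.

\subsubsection*{Higher dimensions}

For $d\ge2$, the equation for $G$ has a source of no definite sign:
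\begin{equation}\label{G}
\partial_tG+\nabla\cdot(Gu)=(\nabla\cdot u)^2-\tr\big((\nabla u)^2\big).
\end{equation}
Global solutions are known for data close to a flock \cite{DMPW,S}. They are also known for unidirectional flows, for which the right side of \eqref{G} vanishes. This was proved by Lear and Shvydkoy \cite{LS} for $\alpha>1$, by Li, Miao, Tan and Xue \cite{LMTX} for $\alpha=1$, and recently by Tan and Xue \cite{TX} for $\alpha<1$. The last result holds in every dimension. For general large data without vacuum the problem has remained open, see the discussion in \cite{TX}.

\subsubsection*{The main result}

We show that the source in \eqref{G} is a real obstruction.

\begin{thm}\label{main}
There exist $d_0$ and $\alpha_0>0$ with the following property. For every $d\ge d_0$ and $\alpha\in(0,\alpha_0)$, there are initial data
\[
u_0\in C^\infty(\T^d),\qquad \rho_0\in C^{2\alpha}(\T^d),\qquad \tfrac12\le\rho_0\le2,
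\]
a time $T<\infty$, and a solution of \eqref{rho}-\eqref{u} with
\[
\rho,\ 1/\rho\in L^\infty_{loc}([0,T);C^{2\alpha}),\qquad u\in L^\infty_{loc}([0,T);C^{1,2\alpha}),
\]
such that
\[
\limsup_{t\to T}\,\max_x\rho(x,t)=+\infty,\qquad \liminf_{t\to T}\,\min_x\rho(x,t)=0.
\]
It is the only solution with these data and a Lipschitz velocity.
\end{thm}

Here \eqref{u} holds pointwise and \eqref{rho} holds in the sense of distributions. The conclusion implies that $\int_0^T\|\nabla u\|_{L^\infty}dt=\infty$. It is important that the H\"older exponent of $\rho_0$ exceeds $\alpha$. Then $G_0\in C^\alpha$, and for one-dimensional or unidirectional flows such data keep the density bounded above and below at all finite times. The proof also shows that these a priori bounds fail for smooth solutions.

\begin{thm}\label{smooth}
Let $d$, $\alpha$, $u_0$ and $T$ be as in Theorem~\ref{main}. There are $C^\infty$ solutions $(\rho^n,u^n)$ on $\T^d\times[0,T]$, with $u^n(0)=u_0$, $1/2\le\rho^n(0)\le2$ and $G^n(0)$ bounded in $C^\alpha$, such that
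\[
\max_{\T^d\times[0,T]}\rho^n\to+\infty,\qquad\min_{\T^d\times[0,T]}\rho^n\to0 .
\]
\end{thm}

The results have clear limits. The dimension $d_0$ is large and $\alpha_0$ is small, and we do not compute them. We do not obtain blow-up from a $C^\infty$ density, and we prove nothing in dimensions two and three.

Let us explain the mechanism. The solution consists of nested layers around the origin, each much smaller than the previous one. A layer therefore sees the outer ones only through a linear velocity $A(t)x$ and a linear force. We use three effects.

First, alignment damps a short velocity wave but not a short density wave. As long as alignment is strong, a relative density perturbation $-\Delta\psi/\alpha$ carries the velocity perturbation $A\nabla\psi$. If the gas then expands quickly in the directions on which $\psi$ does not depend, alignment is switched off and this velocity remains. Thus the initial density lets us prescribe small changes of the velocity gradient at a later time.

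Second, suppose that the dilute gas is about to collapse in a two-dimensional plane, with a little swirl that makes it bounce. Small changes of the gradient produce a shell that bounces much more tightly than the gas inside it. For a moment this shell is very dense, and it gives the inner gas a rotational kick. If $m$ shells do this in slightly different planes, the inner gas starts to expand quickly in $2m$ directions. A further tilt of the inner gas makes it collapse again, in a new plane.

Third, when $m$ is large, this expansion lowers the density so much that it releases the next group of layers, and the process repeats on a shorter time interval. This is why the dimension is large. The smallness of $\alpha$ allows us to separate the layers of one group widely, while the strength of alignment stays nearly the same in all of them.

Several general ideas come from the work on the incompressible Euler equations. Blow-up in a H\"older class, with profiles that vary slowly in $\log|x|$, goes back to Elgindi \cite{E}. Infinitely many separated layers were used by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Waves on a linear flow are classical \cite{CC}, and localized waves are added one after another in the recent constructions \cite{ABC,O}. We do not use the results of these papers.

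The paper has the following plan. Section~\ref{sec2} explains how a small layer is inserted into a given solution. In Section~\ref{sec3} we state the inductive step and deduce the theorems from it. Section~\ref{sec4} studies the linear flow near a collapse, Section~\ref{sec5} constructs one layer, and Section~\ref{sec6} completes the inductive step. A stability estimate is proved in Appendix~\ref{app}. We denote by $C_0$ absolute constants, which in particular do not depend on $d$. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $d$ and on the parameters fixed before them, but not on $\alpha$ or on the step of the induction. Matrix norms are operator norms.

\section{Inserting a layer}\label{sec2}

\subsection{The Lagrangian formulation}

We use the following local theory \cite[Theorem 1.1]{LS}. If $j>d/2+1$, $(u_0,\rho_0)\in H^{j+1}\times H^{j+\alpha}$ on the torus, and $\rho_0>0$, then there is a unique local solution in this class. It can be continued as long as $\nabla u$ and $\nabla\rho$ are bounded. In particular, smooth solutions remain smooth under this condition.

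Let $X(y,t)$ be the flow map, so that $\rho(X,t)\det\nabla X=\rho_0$. With $[X]=X(y')-X(y)$, the system becomes
\begin{equation}\label{lag}
X_{tt}(y)=\eps\int_{\R^d}\phi([X])\,[X_t]\,\rho_0(y')\,dy',\qquad \eps=1.
\end{equation}
If we measure length in units of $\ell$ and time in units of $T$, then $\eps$ becomes $T\ell^{-\alpha}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{stab}
Let $\alpha\le1/2$ and $\eps\le\Theta$, and let the period be between $1$ and $\Theta^{j_0}$. Let $1\le\lambda(t)\le\Theta$ satisfy $|\lambda'|\le\lambda^2$ and $\exp\int_0^T\lambda\le\Theta$. Let $\tilde X$ be the flow map of a smooth periodic field $\tilde u$ with $|\nabla\tilde u|\le\lambda$. Assume that the spatial derivatives of $\tilde X$ and $\tilde X_t$ of orders one to four are bounded by $\Theta$, and that
\[
\tfrac12\le\rho_0\le2,\qquad|\nabla^j\rho_0|+|\nabla^j\tilde u(\cdot,0)|\le c_j\Theta^j\quad\hbox{for all } j\ge1 .
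\]
Suppose that $\tilde X$ solves \eqref{lag} up to an error of $L^2$ norm at most $\Theta^{-q}$, with $q\ge C$. If $\Theta$ is large, depending on $d,\alpha,j_0$ and $(c_j)$, then the solution $X$ with the same data is smooth on $[0,T]$. The derivatives of $X$ and $X_t$ of orders one to four are bounded by $\Theta^C$, and
\[
\|X-\tilde X\|_{C^2}+\|X_t-\tilde X_t\|_{C^2}\le\Theta^{C-q/C}.
\]
The constant $C$ depends only on $d$.
\end{lem}

\subsection{The dynamics at the origin}

We take $d=4N$ and identify $\R^d$ with $\C^{2N}$. Vectors in the complex span of $e_1,\dots,e_N$ are called horizontal. We call a solution symmetric if $u$ is horizontal, $u(ix)=iu(x)$ and $\rho(ix)=\rho(x)$. These properties persist, by the maximum principle and uniqueness. For such a solution $u(0,t)=0$, and we set
\[
J=\nabla X(0,t),\quad A=\nabla u(0,t),\quad a=-\Lambda^\alpha\rho(0,t),\quad M=-\nabla\Lambda^\alpha(\rho u)(0,t).
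\]
The three matrices are complex linear, and $A$ and $M$ have horizontal range. We have $J'=AJ$, and \eqref{rho}-\eqref{u} give
\begin{equation}\label{ric}
A'+A^2+aA=M,\qquad a'=-2\Re\tr M,
\end{equation}
where $\tr$ is now the complex trace. Hence $J$ solves what we call the Jacobi equation:
\begin{equation}\label{jac}
\Gamma''+a\Gamma'=M\Gamma .
\end{equation}

\subsection{The equation for a layer}

Choose a small unit of length $\ell$, and an invertible complex linear solution $\Phi(t)$ of $\Phi'=A\Phi$. Near the origin the trajectories are approximately $x=\Phi(t)y$. Multiply the mass of the particle $y$ by $1+f(y)$, and look for the trajectories $Y=\Phi y+\xi(y,t)$. Let $\varrho$ be the density of this model flow divided by $\rho(0,t)$, and write its velocity as $u=Ax+v$. Thus $v\circ Y=\xi'-A\xi$. Since $[\Lambda^\alpha,x]=-\alpha\nabla\Lambda^{\alpha-2}$, the natural equation for $\xi$ is
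\begin{equation}\label{model}
\xi''+a\xi'-M\xi=\nu\cF,\qquad
\cF=\big(v\Lambda^\alpha\varrho-\Lambda^\alpha(\varrho v)+\alpha A\nabla\Lambda^{\alpha-2}(\varrho-1)\big)\circ Y,
\end{equation}
with $\nu(t)=\eps\rho(0,t)$. The right side is the alignment force of the model flow. The terms with $a$ and $M$ come from the outer layers.

\begin{lem}\label{glue}
Consider a symmetric solution that obeys the bounds of Lemma~\ref{stab} in a length unit $\ell'$. Let $f$ and $\xi$ be symmetric and supported in a ball of radius $\Theta^{C'}$, with $\xi=\xi'=0$ at $t=0$. Suppose that $\nu$ and $\Phi^{\pm1}$ are bounded by $\Theta$, that the model flow obeys the bounds assumed in Lemma~\ref{stab}, and that \eqref{model} holds up to an error $\Theta^{-q}$ in $L^2$.

If $\ell\le\Theta^{-C''}\ell'$, with $C''=C''(d,q,C')$, then the solution with the same $u_0$, and with $\rho_0$ multiplied by $1+f$, exists on the same time interval and obeys the bounds of Lemma~\ref{stab} in the unit $\ell$. Up to errors $\Theta^{C-q/C}$, its flow map is the old one plus $\xi$, and $a$ and $M$ change by
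\begin{equation}\label{incr}
\Delta a=\nu\int(\varrho-\varrho(0))\phi\,dx,\qquad
\Delta M=-\nu\int\big(\varrho u-\varrho(0)\nabla u(0)x\big)\otimes\nabla\phi\,dx .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Insert the old flow map plus $\xi$ into \eqref{lag}, and subtract the equation for the old one. Let $L_0\ll L_1\ll L_2$ be powers of $\Theta$, where $L_0$ is the radius of the support. For $|y|\ge L_1$, the error comes only from $y'$ in the support and its periodic copies. It is $O(\Theta^CL_0^d|y|^{1-d-\alpha})$, which is small in $L^2$.

For $|y|\le L_1$, split the integral at $|y'|=L_2$. In the near part, replace the old flow map by its linearization and the old $\rho_0$ by $\rho_0(0)$. This costs $\Theta^CL_2^C\ell/\ell'$. In the far part, the perturbation enters only through $\xi(y)$ and $\xi'(y)$, and its contribution is
\[
-\Big(\eps\int_{\rm far}\rho u\otimes\nabla\phi\Big)\xi-\Big(\eps\int_{\rm far}\rho\phi\Big)\xi'+O(\Theta^CL_1/L_2).
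\]
The far part of $\nu\cF$ is the same expression with $\rho(0,t)$ and $Ax$ in place of $\rho$ and $u$. The difference of the two is $M\xi-a\xi'$, up to the errors already listed. Thus the total error is $O(\Theta^{C-q})$ in $L^2$, and Lemma~\ref{stab} applies.

Finally, $a$ and $M$ are given by integrals of the form \eqref{incr}. Subtract these integrals for the new and the old solution, and use the $C^2$ estimate of Lemma~\ref{stab}.~$\Box$

\section{The construction}\label{sec3}

\subsection{The parameters}

We first fix absolute constants $\sigma$ small and $p$ large, then a large integer $m$, and set $N=2m+1$. Define $b$ by
\begin{equation}\label{b}
(b-1)(2-10\sigma)=16m\sigma-p .
\end{equation}
Note that $b\to\infty$ as $m\to\infty$. The other parameters are chosen in this order: small constants $g$, $s$ and $\gamma$; the large exponent $q$ of Lemma~\ref{glue}; a small exponent $\iota$; a large exponent $C_2$; the small order $\alpha$; and the small number $\delta_{-1}$. We put
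\[
\delta_n=\delta_{n-1}^b,\quad\theta_n=\delta_n^\sigma,\quad t_0=0,\quad t_{n+1}=t_n+s^n,\quad t_\infty=\frac1{1-s},
\]
\[
t_n^+=t_n+s^{n-1}\delta_{n-1}^{1/2},\qquad t_n^\circ=t_n+\frac{s^n}2,\qquad
\lambda_n(t)=\sum_{j=0}^n\frac1{\delta_{j-1}^2+|t-t_j|}.
\]
At step $n$ we write
\[
\delta=\delta_n,\qquad\theta=\theta_n,\qquad K=1/\delta_{n-1},\qquad\omega=\delta^\iota .
\]
The choices of $\sigma$, $m$, $\iota$ and $\alpha$, respectively, ensure that for all the constants met below
\begin{equation}\label{order}
\theta^{-C_0}\le\delta^{-1/100},\qquad K^{C_0}\le\theta^{-1/10},\qquad
\omega^{-C}\le\theta_{n-1}^{-1/2},\qquad\delta^{-C\alpha}\le\omega^{-1/2}.
\end{equation}
Constants depending on $\alpha$, and the factors $s^{-n}$ and $\log(1/\delta)$, are at most $\delta^{-\alpha}$.

We apply Lemmas~\ref{stab} and~\ref{glue} with $\lambda=C\lambda_{n+2}$ and $\Theta=\delta^{-C}$, where $C$ does not depend on $q$. Their errors are then as high a power of $\delta$ as we wish, and we call such errors negligible. We write $o(1)$ for a quantity bounded by $C\delta_{-1}^cs^n$, with an absolute $c>0$. The sum of such quantities over all the steps is small.

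For a complex linear matrix function $\Gamma(t)$, the focal time near $t_j$ is the zero, close to $t_j$, of $t\mapsto\det(\Gamma(t_j)+(t-t_j)\Gamma'(t_j))$. It will always be a simple complex zero. Its imaginary part measures how close the linear flow comes to a collapse.

\subsection{The inductive step}

We say that a symmetric smooth solution on $[0,t_\infty]$ is at stage $n$ if the following hold.

\begin{enumerate}
\item[(S1)] $|\nabla u|\le C\lambda_{n+1}(t)$, and the bounds of Lemma~\ref{stab} hold in a length unit not smaller than $K^{-1/\alpha}$.

\item[(S2)] On $[0,t_n^\circ]$ we have $\|A\|\le C_0\lambda_n$, $|a|\le\lambda_n$, $\|M\|\le\lambda_n^2$ and $\rho(0,t)\le K$. On $[0,t_n^+]$ we have $\rho(0,t)\ge K^{-3}$. On $[t_n^+,t_\infty]$ we have $|a|+\|M\|\le\delta_{-1}^{1/4}$.

\item[(S3)] $s^n\rho(0,t_n^\circ)=\delta^2\theta^{-10}K^{-p_n}$, with $|p_n-p|\le1$.

\item[(S4)] There are horizontal vectors $r_1,\dots,r_N$ and covectors $l_1,\dots,l_N$ with $l_ir_j=\delta_{ij}$, such that $r_j\otimes l_j$ is within $C\delta_{-1}^c$ of $e_j\otimes(e_j+ge_{N+j})^*$. The indices are split into $\{F\}$, $I$ and $H$, with $|I|=|H|=m$. The matrix $A_+=s^nA(t_n^+)$ vanishes on $\bigcap\ker l_j$ and preserves the three corresponding spans of the $r_j$. It equals $-1+o(1)$ on the first and $s+o(1)$ on the second. On the third, denoted by $\cH$, its inverse has norm at most $\theta_{n-1}$. Moreover, $\|(1+tA_+)^{-1}\|\le C_0$ for $0\le t\le1/2$.

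\item[(S5)] The focal time of $J$ near $t_{n+1}$ is $t_{n+1}+is^n\theta(1+o(1))$.
\end{enumerate}

In words, just after $t_n$ the gas at the origin expands quickly along $\cH$ and slowly along the directions in $I$. Along $r_F$ it heads for a near-collapse at the time $t_{n+1}$.

\begin{prop}\label{step}
From a solution at stage $n$ one can obtain a solution at stage $n+1$, with the same $u_0$, such that $\max_x\rho(x,t_{n+1})\ge\theta_n^{-9}$. The change of $\rho_0$ in $C^{2\alpha}$ is at most $\theta_n^{1/3}$. On $[0,t_n^\circ]$, the same bound holds for the changes of $X$ and $X_t$ in $C^{1,2\alpha}$, and for the change of $\log\rho$ along each trajectory.
\end{prop}

\subsection{The proof of Theorems~\ref{main} and~\ref{smooth}}

We first construct a solution at stage $0$. Let $\Pi_j=e_j\otimes(e_j+ge_{N+j})^*$, $\rho_0=1$, and
\[
u_0(x)=\sum_{j=1}^Na_j(\log|x|)\,\Pi_jx .
\]
The functions $a_j$ vanish for $|x|\ge1$. Near the origin, they equal $s$ for $j\in I$, $-1/(1+i\theta_0)$ for $j=F$, and $R_0$ for $j\in H$, where $R_0^{-2m}=\delta_0^2\theta_0^{-10}\delta_{-1}^p$. By \eqref{b}, we have $\theta_{-1}^{-2}\le R_0\le\delta_{-1}^{-1/4}$. In between, $a_j\ge0$ for $j\ne F$, and $-1/a_F$ descends along the half-line $1+i[\theta_0,\infty)$. We let the $a_j$ vary so slowly that $t|a_j'|\le\gamma|1+ta_j|$ on $[0,t_\infty]$. This requires a range $\delta_0^C\le|x|\le1$.

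The free flow $y+tu_0(y)$ has the gradient $(1+t\sum a_j\Pi_j)(1+O(\gamma))$. Hence it is a diffeomorphism, and its velocity gradient is at most $C\lambda_1$. Periodize it and dilate it by a factor $\delta_0^{-C/\alpha}$. The alignment force becomes negligible, and Lemma~\ref{stab} gives a solution at stage $0$.

Now apply Proposition~\ref{step} for all $n$. This gives the solutions of Theorem~\ref{smooth}, since $\rho^n(0,t_n^\circ)\to0$ by (S3). The initial densities converge in $C^{2\alpha}$. The maps $X$ and $X_t$ converge in $C^{1,2\alpha}$ on compact subintervals of $[0,t_\infty)$, and the Jacobians stay away from zero there. We may therefore pass to the limit in \eqref{lag}. The limit satisfies $\max\rho(\cdot,t_{n+1})\ge\theta_n^{-9}/2$ and $\rho(0,t_n^\circ)\to0$. Uniqueness is proved in Appendix~\ref{app}.

The scaling $\rho(Lx,L^\alpha t)$, $L^{\alpha-1}u(Lx,L^\alpha t)$ brings us to the standard torus. For $d>d_0=4N$, we take solutions independent of the extra variables.~$\Box$

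\medskip

The rest of the paper proves Proposition~\ref{step}. We fix $n$, use $s^n$ as the unit of time, and write $t^+=t_n^+$, $t^\circ=t_n^\circ$, $t_*=t_{n+1}$ and $\tau=t-t_*$. Thus $t^\circ$ corresponds to $\tau=-1/2$, $t_{n+2}$ to $\tau=s$, and $t_\infty$ to a value of $\tau$ below $2s$. We number the indices so that $I=\{1,\dots,m\}$.

\section{The Jacobi equation near a focal time}\label{sec4}

\subsection{Moving the focal time and the focal plane}

Let $a^0$ and $M^0$ be the coefficients of \eqref{jac} at the beginning of the step. They are $o(1)$ for $t\ge t^+$. The fundamental solutions of \eqref{jac} at $t^+$ are therefore $1+o(t-t^+)$ and $(t-t^+)(1+o(t-t^+))$. Together with the last bound in (S4), this gives
\begin{equation}\label{free}
\begin{split}
J(t)J(t^+)^{-1}&=(1+o(t-t^+))\big(1+(t-t^+)A_+\big),\\
A(t)&=A_+\big(1+(t-t^+)A_+\big)^{-1}+o(1)
\end{split}
\end{equation}
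on $[t^+,t^\circ]$. Set $E=(1+A_+/2)^{-1}$ and $B_0=A_+E$. Then $A(t^\circ)=B_0+o(1)$. The matrix $B_0$ has a simple eigenvalue $\beta$ near $-2$ with the eigenvector $r_F$. The rest of its spectrum is close to $[0,2]$.

For a complex linear $B$ near $B_0$, let $\Gamma^0_B$ solve \eqref{jac} with the coefficients $a^0$, $M^0$ and the data $\Gamma=1$, $\Gamma'=B$ at $t^\circ$. Denote its focal time by $t_*+\zeta(B)$. Then
\begin{equation}\label{Aminus}
A^-:=(\Gamma_B^0)'(\Gamma_B^0)^{-1}\big|_{t_*}=-\frac{r\otimes l}{\zeta}+O(1),
\end{equation}
where $r(B)\otimes l(B)$ is the spectral projection for the large eigenvalue, and $l_Fr=1$. If $a^0$ and $M^0$ vanished, $r$ and $l$ would be eigenvectors of $B$, and $\zeta$ would be $-1/2-1/\beta(B)$. The true functions $\zeta,r,l$ are holomorphic on a fixed ball, and differ from these free ones by $o(1)$. Hence so do their derivatives. For $B=B_0+o(1)$, the last term in \eqref{Aminus} is $B_1+o(1)$, where $B_1r_F=0$ and $B_1=A_+(1+A_+)^{-1}$ on $\ker l_F$.

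A layer will change $A(t^\circ)$ by approximately $B_0SE$, where $S$ is any Hermitian matrix that vanishes on $\cH$. We call such $S$ admissible.

\begin{lem}\label{control}
Consider the derivatives of the free functions $\zeta,r,l$ at $B_0$ in the direction $B_0SE$.

(i) There is an admissible $S_z$, real linear in $z\in\C$, for which the derivative of $\zeta$ is $z$. It satisfies $\|S_z\|\lesssim|z|$, with a constant independent of $s$.

(ii) For $j\in I$, after multiplying $r_j$ and $l_j$ by conjugate phases, there is an admissible $S^{(j)}=O(1)$ for which the derivatives of $\zeta,r,l$ are $0,r_j,l_j$.
\end{lem}

\noindent{\bf Proof.} Let $\hat r$ be the orthogonal projection of $r_F$ onto $\cH^\perp$. Since $g>0$, the functionals $l_1,\dots,l_N$ and $\hat r^*$ are uniformly independent on $\cH^\perp$. In particular, $l_F^*$ and $\hat r$ are independent vectors of $\cH^\perp$. A Hermitian operator on $\cH^\perp$ can be prescribed freely on these two vectors, as long as its $2\times2$ matrix on their span is Hermitian. The derivative of $\zeta$ is a nonzero multiple of the off-diagonal entry $l_FS\hat r$, and (i) follows.

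For (ii), we need
\[
l_FB_0SE=l_j(\beta-B_0),\qquad B_0SEr_F=(\beta-B_0)r_j .
\]
The first condition prescribes $Sl_F^*$ in the span of the $l_i^*$, $i\in I$. We choose the phase of $l_j$ so that $l_FSl_F^*$ is real. The second condition prescribes the numbers $l_iS\hat r$, $1\le i\le N$, and we add the requirement $\hat r^*S\hat r=0$. Both conditions give $l_FS\hat r=0$, so they are compatible.~$\Box$

\subsection{The kick}

The layers added during the step change $a$ and $M$. We will check that at every moment of the construction
\begin{equation}\label{pulse}
\|M-M^0\|\le\frac{\delta^2\theta^{-11}}{(\delta+|\tau|)^3},\qquad
|a-a^0|\le\frac{\delta^2\theta^{-11}}{(\delta+|\tau|)^2},\qquad t\ge t^\circ .
\end{equation}
We call $\cK=\int_{t^\circ}^{t_\infty}(M-M^0)\,dt$ the kick. Its norm is $O(\theta^{-11})$. On the other hand, the integrals of $|\tau|\,\|M-M^0\|$ and of $|a-a^0|$ are $O(\delta\theta^{-11})$.

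In the Duhamel formula for \eqref{jac}, write $\Gamma(t)=\Gamma(t_*)+O(|\tau|\sup\|\Gamma'\|)$. It follows that a solution with data of size one, at any initial time, is bounded for $\tau\le\delta^{1/2}$ and has $\|\Gamma'\|\lesssim\theta^{-11}$. Let $\Gamma^0$ have the same data at $t^\circ$ and the old coefficients, and put $\Gamma_*=\Gamma^0(t_*)$, $\Gamma_*'=(\Gamma^0)'(t_*)$. The same formula gives
\begin{equation}\label{compare}
\Gamma=\Gamma^0+\cN\Gamma_*+O\big(\delta^{0.9}(\delta+|\tau|)\big),\qquad
\Gamma'=(\Gamma^0)'+\cN'\Gamma_*+O(\delta^{0.9}).
\end{equation}
Here $\cN$ solves the old Jacobi equation with zero data and the source $M-M^0$. It satisfies $\|\cN\|\lesssim\theta^{-11}(\delta+\tau_+)$ and $\|\cN'\|\lesssim\theta^{-11}$, and $\|\cN'\|\le1$ for $\tau\le-\delta^{1/2}$. Consequently,
\begin{align}
\Gamma&=(1+\cN)\big(\Gamma^0+O(\delta^{0.4}(\delta+|\tau|))\big),&&\tau\le\delta^{1/2},\label{before}\\
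\Gamma&=\Psi_1\Gamma_*+\Psi_2(\Gamma_*'+\cK\Gamma_*)+O(\delta^{0.4}\tau),&&\tau\ge\delta^{1/2},\label{after}
\end{align}
where $\Psi_1=1+o(1)$ and $\Psi_2=\tau(1+o(1))$ are the old fundamental solutions at $t_*$. One can differentiate \eqref{after} with an error $O(\delta^{0.4})$. Thus the gradient jumps from $A^-$ to
\[
A^+=A^-+\cK .
\]

\subsection{The margins}

For a real linear $B$, let $\Gamma_B$ solve \eqref{jac} with the current coefficients and the data $(1,B)$ at $t^\circ$. Let $\Xi$ be the solution with the data $(0,1)$, and set $A_B=\Gamma_B'\Gamma_B^{-1}$. We say that $B$ has margin $\mu$ if $\Gamma_B$ is invertible on $[t^\circ,t_\infty]$, and
\begin{equation}\label{margin}
\|\Gamma_B^{-1}\Xi\|\lesssim\frac1\mu,\qquad
\|A_B\|+\mu\,\|\Xi'-A_B\Xi\|\,\|\Gamma_B^{-1}\|\lesssim\lambda .
\end{equation}
Here $\lambda=1/(\delta+|\tau|)$, except in case (c) below, where we add $1/(\theta_{n+1}+|t-t_{n+2}|)$ to it. Since $\Gamma_{\tilde B}=\Gamma_B+\Xi(\tilde B-B)$, every real linear $\tilde B=B+O(\gamma\mu)$ then satisfies
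\begin{equation}\label{nearby}
\Gamma_{\tilde B}=\Gamma_B(1+O(\gamma)),\qquad
A_{\tilde B}-A_B=(\Xi'-A_B\Xi)(\tilde B-B)\Gamma_{\tilde B}^{-1}=O(\gamma\lambda).
\end{equation}

Fix $r^\circ=r_F+o(1)$ and $l^\circ=l_F+o(1)$, and put $r_0=0$, $l_0=0$. For $0\le j\le m$, we say that a matrix is of type $j$ if it has the form
\[
(r^\circ+\theta r_j+o(\theta))\otimes(l^\circ+\theta l_j+o(\theta)).
\]
From now on, $\Pi_j$ denotes a matrix of type $j$.

\begin{lem}\label{margins}
Assume \eqref{pulse}, and let $B=B_0+o(1)$ be complex linear.

(a) Suppose that $\delta\lesssim|\zeta|\le2\Im\zeta$, and that for some $j_*\le m$,
\[
A^+=\sum_{j\le j_*}z_j\Pi_j+O(1),\quad r\otimes l=\Pi_{j_*}+O(|\zeta|),\quad
\Im z_j\ge\frac{|z_j|}2,\quad|z_{j_*}|\ge\frac1{2|\zeta|},
\]
with constants independent of $s$. Then $B$ has margin $\Im\zeta$.

In the next two cases, suppose that $r\otimes l$ is of type $m$, and that
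\[
\cK=\sum_{j<m}\kappa_j\Pi_j+o(1),\qquad\Im\kappa_j\ge|\kappa_j|/2\gtrsim\theta^{-10}.
\]

(b) If $\theta^2\lesssim|\zeta|\le20\Im\zeta$, then $B$ has margin $\Im\zeta$.

(c) If $|\zeta-s\theta^2|\le s\theta^2/4$, then the focal time $T(B)$ of $\Gamma_B$ near $t_{n+2}$ is holomorphic in $B$, and
\begin{equation}\label{next}
T=t_*+\frac{\zeta}{\theta^2-s'\zeta}+o(1),\qquad s'=\frac s{1+s}.
\end{equation}
If, in addition, $\theta_{n+1}\lesssim|T-t_{n+2}|\le2\Im T$, then $B$ has margin $\theta^2\Im T$.

In cases (a) and (b), and in case (c) for $\tau\le s/2$, we have
\begin{equation}\label{inv}
\|\Gamma_B^{-1}\|\lesssim\frac{\theta^{-11}}{|\zeta|+|\tau|},\qquad{\det}_\R\Gamma_B\gtrsim(|\zeta|+|\tau|)^2 .
\end{equation}
In case (c) for $\tau\ge s/2$, we have
\begin{equation}\label{invc}
\|\Gamma_B^{-1}\|\lesssim\frac1{\theta|t-T|},\qquad
{\det}_\R\Gamma_B\approx|t-T|^2\prod_{j<m}|\theta^2\kappa_j|^2 .
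\end{equation}
\end{lem}

\noindent{\bf Proof.} For $\tau\le\delta^{1/2}$ we have $\|(\Gamma_B^0)^{-1}\|\lesssim1/|\tau-\zeta|$, and $|\tau-\zeta|\approx|\tau|+|\zeta|$ in all three cases. The claims for these times follow from \eqref{compare} and \eqref{before}.

For $\tau\ge\delta^{1/2}$, we first drop the error in \eqref{after}. Set
\[
R=(\tau\Psi_2^{-1}\Psi_1+\tau A^+)^{-1},\qquad V=\Xi_*'-A^-\Xi_*,
\]
where the stars have the same meaning as in \eqref{compare}. A direct computation gives
\begin{equation}\label{ident}
\begin{gathered}
\Gamma_B^{-1}=\Gamma_*^{-1}R\,(1+o(1)),\qquad
\Gamma_B^{-1}\Xi=\Gamma_*^{-1}\Xi_*+\tau\,\Gamma_*^{-1}RV,\\
\Xi'-A_B\Xi=(1+o(1))RV,\qquad\tau A_B=1-R+o(1+\|R\|).
\end{gathered}
\end{equation}
Also, $\Gamma_*^{-1}=O(|\zeta|^{-1})\otimes l+O(1)$ and $V=r\otimes O(|\zeta|^{-1})+O(1)$. Therefore \eqref{margin}, with $\mu=|\zeta|$, follows from
\begin{equation}\label{res}
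\|R\|\lesssim1,\qquad|Rr|+|lR|\lesssim(|\zeta|/\tau)^{1/2},\qquad|lRr|\lesssim|\zeta|/\tau .
\end{equation}

To prove \eqref{res}, choose an inner product, close to the Euclidean one, in which the $r_j$ are orthonormal and orthogonal to $\bigcap\ker l_j$. Denote its adjoint by $\dagger$, and put $w_j=r_F+\theta r_j$. By the definition of the types, there are matrices $P,Q=1+o(1)$ such that $\Pi_j=Pw_jw_j^\dagger Q$ for all $j$.

In case (a), we have $R^{-1}=P(W+\tau Z)Q$ with $Z=\sum z_jw_jw_j^\dagger$. Since $\tau\le2s$ and $s$ is small, $\|W-1\|\le1/10$. The arguments of the $z_j$ lie in $[\pi/6,5\pi/6]$. Hence, with an absolute $c>0$,
\begin{equation}\label{coer}
\Re\, e^{-4\pi i/9}\langle(W+\tau Z)x,x\rangle\ge c\Big(|x|^2+\tau\sum_j|z_j|\,|w_j^\dagger x|^2\Big).
\end{equation}
This bounds $R$ by an absolute constant. Apply \eqref{coer} to the solution of $(W+\tau Z)x=w_{j_*}$, and do the same for the adjoint. We obtain the other two bounds in \eqref{res}.

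In cases (b) and (c), we have
\[
R^{-1}=P\big(W+\tau Z-\tau\zeta^{-1}w_mw_m^\dagger\big)Q,\qquad
Z=\sum_{j<m}\kappa_jw_jw_j^\dagger,\qquad W=1+\tau B_1+o(1).
\]
The matrix $R_1=(W+\tau Z)^{-1}$ is controlled by \eqref{coer}. In particular,
\[
|R_1r_F|+|r_F^\dagger R_1|\lesssim\theta^5\tau^{-1/2},\qquad|r_F^\dagger R_1r_F|\lesssim\theta^{10}/\tau .
\]
As $r_m^\dagger Z=0$, we also have $r_m^\dagger R_1r_m=(1+\tau s')^{-1}+o(1)$. The formula for the inverse of a rank one perturbation reads
\[
QRP=R_1+\frac{\tau R_1w_mw_m^\dagger R_1}{\zeta D},\qquad
D=1-\frac{\tau\,w_m^\dagger R_1w_m}\zeta=1-\frac{\tau\theta^2}{\zeta(1+\tau s')}+o(1).
\]
We have $|D|\gtrsim1$ in case (b), and $|D|\ge1/4$ in case (c) for $\tau\le s/2$. This gives \eqref{res}, again with an absolute bound for $\|R\|$.

Next, $\zeta^{-1}(r\otimes l)R=(\cK+O(1)-A^+)R=O(\theta^{-11}+1/\tau)$, which gives the first bound in \eqref{inv}. For the second, note that $|\det_\C\Gamma_*|\approx|\zeta|$. All singular values of $R^{-1}$ are bounded below, and the largest one is $\gtrsim\tau/|\zeta|$. By \eqref{inv}, the error that we dropped in \eqref{after} changes $\Gamma_B$ by a factor $1+O(\delta^{0.3})$, and it does not affect any of these estimates.

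It remains to consider $t\ge t'=t_*+s/2$ in case (c). Let $U$ be the span of $r_F,r_1,\dots,r_{m-1}$. The matrix $Z$ vanishes on $U^\perp$, and
\begin{equation}\label{Z}
\|(Z|_U)^{-1}\|\lesssim\theta^8,\qquad\det(Z|_U)=\theta^{2(m-1)}\prod_{j<m}\kappa_j .
\end{equation}
Thus $A_B(t')$ is within $o(1)$ of a bounded diagonal matrix. Its eigenvalue on $r_m$ is $1/(t'-T)$, with $T$ as in \eqref{next}, and the other eigenvalues are non-negative.

For $t\ge t'$ the coefficients of \eqref{jac} are $o(1)$. Hence $\Gamma_B(t)\Gamma_B(t')^{-1}$ is $o(1)$-close in $C^2$ to $1+(t-t')A_B(t')$. This proves \eqref{next}. Comparing this function with its tangent at $t_{n+2}$, we see that its inverse is $O(1/|t-T|)$ and that its complex determinant has size $|t-T|$. By \eqref{ident} and \eqref{res}, the matrices $\Gamma_B^{-1}$ and $\Xi'-A_B\Xi$ are $O(1/\theta)$ at $t'$. Now \eqref{invc} follows from \eqref{Z}. Finally, $\Xi-\Gamma_B\cdot(\Gamma_B^{-1}\Xi)(t')$ solves \eqref{jac} with the data $(0,O(1/\theta))$ at $t'$. This gives \eqref{margin} with $\mu=\theta^2\Im T$.~$\Box$

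\section{One layer}\label{sec5}

The step will use a bounded number of layers. The first has the length scale $\ell=K^{-p_n/\alpha}$, and each of the others is smaller than the previous one by the factor $\delta^{C_2}$. By (S1), the scales are separated as Lemma~\ref{glue} requires. For a given layer, write $\nu^\circ=\nu(t^\circ)$. By (S2) and (S3),
\begin{equation}\label{nu}
\nu\ge K^{p-5}\hbox{ on }[0,t^+],\quad\nu\le K^{p+3}\hbox{ on }[0,t^\circ],\quad
\delta^2\theta^{-10}\lesssim\nu^\circ\le\delta^{2-C\alpha}\theta^{-10}.
\end{equation}

\begin{lem}\label{layer}
Assume \eqref{pulse}, and let $B$ be the current value of $A(t^\circ)$. There is a linear map $S\mapsto\Delta(S)=B_0SE+o(\|S\|)$, from admissible to complex linear matrices, with the following property. Suppose that for each $h\in[0,1]$, Lemma~\ref{margins} gives $B+h\Delta(S)$ a margin comparable to
\[
\mu(h)=(1-h)\mu_0+h\mu_1,\qquad\hbox{where}\quad
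\omega\lesssim\mu_1/\mu_0\lesssim1/\omega,\quad\|S\|\lesssim\mu_0+\mu_1\lesssim\theta .
\]
Then one can add a layer so that the following hold.

(i) On $[0,t^\circ]$, the changes listed in Proposition~\ref{step}, and the changes of $\nabla u$, $a$ and $M$, are $O(\theta^{1/2})$. For $t\ge t^\circ$, the velocity gradient is $O(\lambda)$ in the layer, and changes negligibly elsewhere.

(ii) The new value of $A(t^\circ)$ is $B+\Delta(S)+o(\omega\|S\|)$. In case (c), the new focal time near $t_{n+2}$ is $T(B+\Delta(S))+o(\omega\|S\|\theta^{-2})$.

(iii) Put $\mu=\min(\mu_0,\mu_1)$ in cases (a) and (b), and $\mu=\theta^2$ in case (c). For $t\ge t^\circ$,
\[
|\Delta a|+(\delta+|\tau|)\|\Delta M\|\le\frac{\nu^\circ\delta^{-C_1\alpha}}{(\mu+|\tau|)^2},
\]
with $C_1$ independent of $C_2$.
\end{lem}

\subsection{The proof of Lemma~\ref{layer}}

\subsubsection{The density perturbation}

Let $\pi$ be the orthogonal projection onto $\cH^\perp$, and $L=K^{C_0}$ with a large $C_0$. Choose $\Phi$ so that $\Phi(t^+)=\pi+L(1-\pi)$. In terms of the position $x=\Phi(t^+)y$ at the time $t^+$, set
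\[
\psi=\tfrac12\langle Sx,x\rangle\,h(|\pi x|)\,\chi(|x-\pi x|/L).
\]
Here $\chi$ is a standard cutoff, equal to $1$ on $[0,1]$. The profile $h$ takes values in $[0,1]$. It vanishes on $[1,\infty)$ and equals $1$ on $[0,\omega^C]$. If $\mu_1/\mu_0\in[1/2,2]$, let $h$ be linear in $\log|\pi x|$ in between, with slope of size $\gamma$. Otherwise, let $\log\mu(h)$ be linear, with slope of size $\gamma$. In both cases we smooth the corners on the unit logarithmic scale.

The logarithmic derivatives of $\|S\|h$ are then $O(\gamma\mu(h))$. Since $\chi\mu(h)\le\mu(\chi h)$, we get
\begin{equation}\label{hess}
\nabla^2\psi=h\chi\,S+O(\gamma\mu(h\chi)).
\end{equation}
A Fourier mode in $y$ has a wave vector $k(t)$ that solves $k'=-A^*k$. We define $f$ by
\[
\hat f=\alpha^{-1}|k(t^+)|^{2+\alpha}|k(0)|^{-\alpha}\hat\psi .
\]
Unless stated otherwise, norms below are $H^j$ norms in $y$, with $j$ large depending on $d$ and $q$. The size of $\psi$ is $\omega^{-C}\|S\|$, and that of $\langle y\rangle^2f$ is $K^{C_0}\|S\|$.

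\subsubsection{The linear evolution up to $t^\circ$}

For a mode $\varrho-1=\eta e^{ik\cdot x}$ with the velocity $ive^{ik\cdot x}$, the linearization of \eqref{model} is
\begin{equation}\label{kelvin}
\eta'=k\cdot v,\qquad v'=-(A+a)v-\nu|k|^\alpha\tilde v,\qquad
\tilde v=v-\alpha\eta\frac{Ak}{|k|^2}.
\end{equation}
By \eqref{ric} and (S2), with $\lambda_n$ expressed in the current unit of time,
\begin{equation}\label{damp}
(\eta|k|^\alpha)'=|k|^\alpha k\cdot\tilde v,\qquad
|\tilde v|'\le-\nu|k|^\alpha|\tilde v|+C_0\lambda_n\big(|\tilde v|+\lambda_n|\eta|/|k|\big).
\end{equation}
Hence $|\eta|+|k||\tilde v|/\lambda_n$ grows at most by the factor $\exp(C_0\int\lambda_n)\le K^{C_0}$. This exponent depends neither on $\nu$ nor on $d$. It follows that the linearized problem on $[0,t^\circ]$ amplifies a source by at most $K^{C_0}$ in every $H^j$. Differentiating \eqref{kelvin} in $k$ and using the Hardy inequality in $k$, we get a similar bound with the weight $\langle y\rangle$, with the loss of one derivative.

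We now find the solution more precisely. It suffices to consider the modes with
\[
K^{-C_0}\le|k(t^+)|\le K^{C_0},\qquad|A_+^*k(t^+)|\lesssim|k(t^+)| .
\]
Indeed, $A_+^*$ is bounded on $\cH^\perp$, $\|A_+\|\le K$, and $\hat\psi$ is concentrated within distance $1/L$ of $\cH^\perp$. Thus, if the two exponents here and in $L$ are large enough, the other modes contribute at most $K^{-1}\|S\|$.

On $[0,t^+]$ the damping in \eqref{damp} is at least $K^{p-6}$. So $\int_0^{t^+}|\tilde v|\,dt$ and $|\tilde v(t^+)|$ are at most $K^{C_0-p}|\hat f|/|k(0)|$, with $C_0$ independent of $p$. This fixes $p$. By the choice of $f$, at the time $t^+$ we have
\[
\alpha\eta=|k|^2\hat\psi\,(1+O(K^{-2})),\qquad v=Ak\hat\psi+O(K^{-1}|k\hat\psi|).
\]
For $t\ge t^+$, the restriction $A_h$ of $A$ to the horizontal space has a bounded inverse, by \eqref{free} and (S4). Using \eqref{ric}, we may write $v=A\mathbf z$, where
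\[
\mathbf z'=-\nu|k|^\alpha\Big(\mathbf z-\frac{\alpha\eta k}{|k|^2}\Big)-A_h^{-1}M\mathbf z,\qquad
\eta'=A^*k\cdot\mathbf z,
\]
and $\mathbf z(t^+)=k\hat\psi+O(K^{-1}|k\hat\psi|)$.

By \eqref{free}, $k(t)=k(t^+)+O((t-t^+)|k|)$ and $|A^*k|\lesssim|k|$. Therefore, for $t-t^+\le\theta_{n-1}$, the relative changes of $k$, $\eta$ and $\mathbf z$ are $O(\theta_{n-1})$, whatever $\nu$ is. For later times, \eqref{free}, \eqref{nu} and \eqref{b} give
\[
\nu\lesssim\nu^\circ\theta_{n-1}^{-2N}\le K^{-10m\sigma}.
\]
Thus alignment has been switched off, and only the small term $A_h^{-1}M\mathbf z$ remains. Its coefficient does not depend on $k$. We conclude that
\begin{equation}\label{release}
v(t^\circ)=\hat A\,\nabla\psi+O(\theta_{n-1}\omega^{-C}\|S\|),
\end{equation}
where $\hat A=B_0+o(1)$ is a constant complex linear matrix, and $\nabla\psi$ is evaluated at the position at the time $t^+$. We define $\Delta(S)=\hat AS\,J(t^+)J(t^\circ)^{-1}$.

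\subsubsection{The nonlinear terms up to $t^\circ$}

Under a variation $\dot\xi$ of $\xi$, the density $\varrho$ varies by $-\nabla\cdot(\varrho\,\dot\xi\circ Y^{-1})$. The velocity $v$ varies by $(\dot\xi'-A\dot\xi)\circ Y^{-1}-(\dot\xi\circ Y^{-1})\cdot\nabla v$. Hence the variation of $\cF$ contains only Fourier multipliers of order $\alpha$. In the variable $\Phi^{-1}x$, their symbols are at most $\|\Phi^{-1}\|^\alpha$ times the symbol of $\Lambda^\alpha$.

Suppose that $y+\Phi^{-1}\xi$ is a diffeomorphism, and that its inverse gradient and the norm of $\Phi^{-1}\xi$ are at most $\omega^{-C}$. The product and composition rules then give
\begin{equation}\label{lip}
\|\dot\cF\|_{H^j}\le\omega^{-C}\Big(\|\dot\xi'\|_{H^{j+2}}
+\big(\|A\|+\|\Phi^{-1}\|\,\|\xi'-A\xi\|_{H^{j+2}}\big)\|\dot\xi\|_{H^{j+2}}\Big).
\end{equation}

On $[0,t^\circ]$, the quantities $\nu$, $\|A\|$ and $\|\Phi^{\pm1}\|$ are at most $K^{C_0}$. One more variation shows that the nonlinear part of $\nu\cF$ has the Lipschitz constant $K^{C_0}(\|\xi\|+\|\xi'\|+\|f\|)$, with a loss of three derivatives. The linear solution has size $K^{C_0}\|S\|\le\theta^{4/5}$.

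We iterate, treating the nonlinear part as a source. Each iteration gains a factor $\theta^{1/2}$, and after a bounded number of them the error in \eqref{model} is negligible. The total correction is $O(\theta^{1/2}\|S\|)$, so \eqref{release} still holds. With the weight $\langle y\rangle$, the resulting $\xi$ and $\xi'$ have size $K^{C_0}\|S\|$. By \eqref{hess} and \eqref{release}, the velocity gradient at the particle $y$ at the time $t^\circ$ is
\begin{equation}\label{By}
B(y)=B+h\chi\,\Delta(S)+O(\gamma\mu(h\chi)),\qquad B(0)=B+\Delta(S)+o(\omega\|S\|).
\end{equation}

\subsubsection{The evolution after $t^\circ$}

Now we treat all of $\nu\cF$ as a source. The first approximation is
\[
\xi_0=\Gamma_B\,\xi(t^\circ)+\Xi\,(\xi'-A\xi)(t^\circ).
\]
For this flow, $\nabla Y(y,t)=\Gamma_{B(y)}(t)\nabla Y(y,t^\circ)$. By \eqref{By} and \eqref{nearby}, this matrix is invertible and the velocity gradient is $O(\lambda)$. The map $Y$ is proper, so it is a diffeomorphism. Since $\|S\|\lesssim\mu(h)/\omega$ for all $h$, the first bound in \eqref{margin} shows that $\Phi^{-1}\xi_0$ and $\Gamma_{B(y)}^{-1}\Gamma_B$ have size $\omega^{-C}$. By Cramer's rule, the assumptions of \eqref{lip} hold. They also hold for $c\,\xi_0$ with $0\le c\le1$, for the same reason.

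Consider cases (a) and (b), and use the norm
\[
|\!|\!|\xi|\!|\!|=\sup_{t\ge t^\circ}\Big(\|\xi'\|+\frac{\|\xi\|}{\mu_0+|\tau|}\Big).
\]
We have $|\!|\!|\xi_0|\!|\!|\le\theta^{-C_0}$. By \eqref{inv} and \eqref{lip}, the map $\cF$ has the Lipschitz constant $\theta^{-C_0}$ in this norm. At $\xi=0$ its size is at most $\theta^{-C_0}\|A\|\,\|S\|\le\theta^{-C_0}$. Integrating along $c\,\xi_0$, we get $\|\cF(\xi_0)\|\le\theta^{-C_0}$. Moreover, \eqref{inv} and \eqref{nu} give
\[
\nu\le\delta^2\theta^{-11}(\mu_0+|\tau|)^{-2}.
\]
The Green function of \eqref{jac} is $O(\theta^{-11}(t-t'))$, and its derivative in $t$ is $O(\theta^{-11})$. Hence a source of size $(\mu_0+|\tau|)^{-2}$ produces a solution of norm $O(\theta^{-11}\mu_0^{-1}\log(1/\delta))$. As $\mu_0\gtrsim\delta$, each iteration gains a factor $\delta^{0.9}$. After a bounded number of iterations the error is negligible, and
\begin{equation}\label{corr}
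|\!|\!|\xi-\xi_0|\!|\!|\le\delta^{0.8}.
\end{equation}

In case (c), use the norm $\sup(\|\xi\|+\|\xi'\|)$, in which $\xi_0$ has size $\theta^{-C_0}\|S\|$. For $\tau\le s/2$, we have $\nu(1+\|\Phi^{-1}\|)\le\delta^2\theta^{-C_0}$ by \eqref{inv}. For $\tau\ge s/2$ the same is true by \eqref{invc}, because $|t-T|\gtrsim\theta^b$ and $3b\le16m$. Each iteration gains a factor $\delta$, and the total correction is at most $\delta^{0.8}\|S\|$.

In all cases, the corrections preserve the assumptions of \eqref{lip} and the bound $O(\lambda)$ on the velocity gradient.

\subsubsection{The end of the proof}

With the weight $\langle y\rangle$, all the iterates are bounded by a fixed power of $1/\delta$, again by the Hardy inequality in the frequency variable. We may therefore cut off $f$ and $\xi$ at a radius $\delta^{-C}$ with a negligible error, and apply Lemma~\ref{glue}. The bounds on $\nabla^jf$ that it requires follow from the formula for $f$.

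Part (ii) follows from \eqref{By} and from the bound on the correction in case (c). For (i), recall that on $[0,t^\circ]$ the layer has size $K^{C_0}\theta$ in the unit $\ell$. The H\"older norms cost a further factor $\ell^{-2\alpha}\le K^{2p+4}$, and the changes of $a$ and $M$ cost a factor $K^{C_0}$. Now use \eqref{order}.

For (iii), replace $\phi$ in \eqref{incr} by $\phi_0=c_{d,\alpha}\max(|x|,\delta^C)^{-d-\alpha}$. The error is negligible. The integrals of $\phi_0$ and of $|x||\nabla\phi_0|$ are at most $\delta^{-C\alpha}$. We also have $|u|\lesssim\lambda|x|$, and $\nu\varrho\lesssim\nu^\circ/\det_\R\Gamma_{B(y)}$. It remains to use \eqref{inv} and \eqref{invc}.~$\Box$

\subsection{The kick of a layer}

By Lemma~\ref{layer}(iii), the contribution of a layer to $\cK$ has size at most
\begin{equation}\label{upper}
\nu^\circ\delta^{-(C_1+1)\alpha}\mu^{-2}.
\end{equation}
This is $O(\delta^{0.1})$ unless $\mu\le\delta^{0.9}$. The next lemma describes the remaining layers.

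\begin{lem}\label{kick}
Consider a layer in case (a) with $\mu\le\delta^{0.9}$. Let $\Pi$ be the value of $r\otimes l$ at any point of the segment $B+h\Delta(S)$. Then
\[
\int_{t^\circ}^{t_\infty}\Delta M\,dt=\kappa\Pi+O(\delta^{0.1}),\qquad\Re\kappa=0 .
\]
If $\zeta(B+h\Delta(S))=i\mu(h)(1+o(1))$ with $\mu_0=\delta$ and $\mu_1=\delta/\omega$, then $\Im\kappa\gtrsim\nu^\circ\delta^{-2}$.
\end{lem}

\noindent{\bf Proof.} By Lemma~\ref{layer}(iii), only the times $|\tau|\le\delta^{1/2}$ matter. By \eqref{corr}, we may replace $\xi$ by $\xi_0$. Along the segment, $r\otimes l$ varies by $O(\delta^{0.8})$. Now \eqref{compare}, \eqref{before} and \eqref{nearby} give
\begin{equation}\label{grad}
\nabla u=\frac{\Pi}{\tau-\zeta(y)}+O(\gamma\lambda),
\end{equation}
where $\zeta(y)=\zeta(B+h\chi\Delta(S))$. They also show that the matrices $(1-\Pi)\nabla u$, $\nabla u\,(1-\Pi)$ and $\Gamma_{B(y)}^{-1}(1-\Pi)$ are $O(\delta^{0.3}\lambda)$.

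The first of these bounds, used in \eqref{incr}, controls $(1-\Pi)\Delta M$. To estimate $\Delta M(1-\Pi)$, we integrate by parts, so that the main term of \eqref{incr} becomes
\[
\nu\int\phi_0\,(\varrho\nabla u+u\otimes\nabla\varrho)\,dx .
\]
The weighted bound at the time $t^\circ$ gives $|u||\nabla_y\varrho|\le\theta^{-C_0}$. So the other two bounds apply. After integration in time, both $(1-\Pi)\Delta M$ and $\Delta M(1-\Pi)$ contribute $O(\delta^{0.1})$. By the second equation in \eqref{ric}, the real part of $\int\tr\Delta M\,dt$ is given by the values of $\Delta a$ at $t^\circ$ and $t_\infty$. These are $O(\delta)$, and the first claim follows.

For the second claim, integrate \eqref{grad} along the segment $[0,x]$. We get $u=\bar\lambda\,\Pi x+O(\gamma\lambda|x|)$, where $\bar\lambda(x,t)$ is an average of $1/(\tau-\zeta)$. In particular, $\Im\bar\lambda>0$. Take $\gamma$ so small that the last error is below $g\lambda|x|$. Since $\Pi=e_F\otimes e_F^*+O(g)$, formula \eqref{incr} gives
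\begin{equation}\label{pos}
\Im\kappa=\frac{d+\alpha}2\iint_{|x|\ge\delta^C}\nu\varrho\,
\Big(\Im\bar\lambda\,\frac{|x_F|^2}{|x|^2}+O(g\lambda)\Big)\phi\,dx\,dt+O(\omega\nu^\circ\delta^{-2}).
\end{equation}
The last term includes the contribution of $\varrho(0)\nabla u(0)$, for which the margin is $\delta/\omega$.

Let $x_+$ be the position at the time $t^+$ of the particle that is now at $x$. Then $|x_+|\lesssim|x|/\delta$. By the choice of $h$, the margin of this particle is bounded below by a multiple of
\[
\mu_x=\delta\min\big\{\max\big(1,(\delta/|x|)^\gamma\big),1/\omega\big\}.
\]
Hence $\int\nu\varrho\lambda\,dt\lesssim\nu^\circ/(\delta\mu_x)$. As $\alpha<\gamma/2$ and $c_{d,\alpha}\approx\alpha$, the term $O(g\lambda)$ in \eqref{pos} contributes at most $C(d)\,g\,\nu^\circ\delta^{-2-\alpha}$.

The first term in \eqref{pos} is non-negative. We keep only the region
\[
|\tau|\le\delta,\qquad|x_F|\ge|x|/2,\qquad|x|\ge C\delta .
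\]
The unperturbed linear flow takes such a point $x$ back to a point $\tilde x$ at the time $t^+$ with $|\pi\tilde x|\gtrsim|x|/\delta$. Since $|\nabla\psi|\lesssim|\pi x_+|\,\mu(h)\lesssim\delta$, we have $|\tilde x-x_+|\lesssim1$ by \eqref{margin} and \eqref{release}. Thus, if $C$ is large, $h$ vanishes at $x$ and on the outer half of $[0,x]$. In this region we have $\nu\varrho\approx\nu^\circ\delta^{-2}$ and $\Im\bar\lambda\gtrsim1/\delta$. As $C^{-\alpha}\ge1/2$, it contributes at least $c(d)\,\nu^\circ\delta^{-2-\alpha}$. This dominates when $g$ is small, depending on $d$.~$\Box$

\section{The proof of Proposition~\ref{step}}\label{sec6}

\subsection{The sequence of layers}

By (S5), the matrix $B=A(t^\circ)$ initially has $\zeta(B)=i\theta(1+o(1))$. Let $r^\circ$ and $l^\circ$ be the values of $r$ and $l$ at the point of the plane $B+B_0S_zE$ where $\zeta=0$.

To move $\zeta$ to a given target, we choose $z$ so that $\zeta(B+\Delta(S_z))$ equals the target, and apply Lemma~\ref{layer}. The derivative of this function of $z$ is $1+o(1)$. Hence $\zeta(B+h\Delta(S_z))$ follows the straight segment, up to $o(1)$ times the distance to its nearer end. In one move we change $\Im\zeta$ by a factor between $\omega$ and $1/\omega$. By Lemma~\ref{layer}(ii), the target is then reached with a relative error $o(1)$.

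Put $S^{(0)}=0$. For $j=0,\dots,m-1$, we build the $j$-th shell in three parts.
\begin{enumerate}
\item If $j\ge1$, add a layer with $S=\theta(S^{(j)}-S^{(j-1)})$. This tilts the focal plane and keeps $\zeta=i\theta(1+o(1))$.
\item Move $\zeta$ down the imaginary axis, from $i\theta$ to $i\delta$.
\item Move $\zeta$ back up to $i\theta$, beginning with a move to $i\delta/\omega$.
\end{enumerate}
The total displacement of $B$ is $O(\theta)$. By Lemma~\ref{control}, throughout the $j$-th shell
\begin{equation}\label{type}
r=r^\circ+\theta r_j+o(\theta)+O(|\zeta|),\qquad l=l^\circ+\theta l_j+o(\theta)+O(|\zeta|).
\end{equation}
In part 3, the matrix $r\otimes l$ is also within $O(|\zeta|)$ of its value at the end of part 2. The constants in $O(|\zeta|)$ do not depend on $s$.

We check by induction that all these moves fall under case (a) of Lemma~\ref{margins}. First, \eqref{pulse} holds by Lemma~\ref{layer}(iii) and \eqref{nu}, since the number of layers is bounded. By \eqref{upper} and Lemma~\ref{kick}, the layers already added in the $j$-th shell contribute $\kappa_j\Pi_j+O(\delta^{0.1})$ to $\cK$, with a purely imaginary $\kappa_j$. Here $\Pi_j$ is of type $j$, and by \eqref{type} it can be taken within $O(|\zeta|)$ of the current $r\otimes l$.

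Up to and including the first move of part 3, either $\kappa_j=0$, or $|\kappa_j|\lesssim\theta^{-11}$ and $|\zeta|\le\delta^{0.8}$. So $z_j=\kappa_j-1/\zeta$ satisfies the assumptions of case (a).

The first layer of part 3 adds $i\kappa$ to $\kappa_j$, with $\kappa\gtrsim\nu^\circ\delta^{-2}$. This dominates all the other contributions to $\kappa_j$. Indeed, the earlier layers have a value of $\nu^\circ$ smaller by at least the factor $\delta^{C_2\alpha}$, and we take $C_2\ge C_1+2$ in \eqref{upper}. The later layers have $\mu\gtrsim\delta/\omega$, and their relative contribution is $\omega^2\delta^{-C\alpha}$. From then on,
\begin{equation}\label{kappa}
\theta^{-10}\lesssim\Im\kappa_j\le\theta^{-10}\delta^{-C\alpha}.
\end{equation}
Thus $\kappa_j$ and $-1/\zeta$ point in nearly the same direction, and case (a) continues to apply. For the completed shells we take $z_j=\kappa_j$.

After the last shell, we add a layer with $S=\theta(S^{(m)}-S^{(m-1)})$. We move $\zeta$ down to $i\theta^2$, and then to $s\theta^2(1+i/10)$. Case (a) applies while $|\zeta|\ge\theta^{3/2}$. For smaller $\zeta$, the matrix $r\otimes l$ is of type $m$ by \eqref{type}, and case (b) applies.

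We are now in case (c), and $T=t_{n+2}+is/10+O(s^3)+o(1)$. Formula \eqref{next} holds on a complex ball of matrices $B$ whose radius is comparable to $\theta^2$. By the Cauchy estimates, the map $z\mapsto\theta^2T(B+\Delta(S_z))$ has a derivative within $1/10$ of the identity. We may therefore move $T$ just as we moved $\zeta$. The margin is $\theta^2\Im T$, and $T$ stays in the cone $|T-t_{n+2}|\le2\Im T$. After a bounded number of moves,
\begin{equation}\label{final}
T=t_{n+2}+is\theta_{n+1}(1+o(1)).
\end{equation}

\subsection{The new stage}

It remains to verify (S1)-(S5) with $n+1$ in place of $n$. The changes on $[0,t^\circ]$ are given by Lemma~\ref{layer}(i). They are summable in $n$, so the constants in (S1) and (S2) do not deteriorate. Property (S5) is \eqref{final}. Property (S1) follows from Lemmas~\ref{glue} and~\ref{layer}(i), since the last length scale is at least $K^{-(p+1)/\alpha}\delta^C\ge\delta^{1/\alpha}$.

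In (S2), the bounds on $a$ and $M$ follow from \eqref{pulse}. For $-1/2\le\tau\le\delta^{1/2}$, the bound $\|A\|\le C_0/(\delta+|\tau|)$ follows from \eqref{compare} and \eqref{before}. For $\delta^{1/2}\le\tau\le s/2$, it follows from \eqref{ident} and the absolute bound on $R$. By \eqref{inv}, the density at the origin is $O(\theta^{-4}\rho(0,t^\circ))$ on $[t^\circ,t_{n+1}^\circ]$. On $[t^+,t_{n+1}^+]$ the matrix $J(t)J(t^\circ)^{-1}$ is bounded, so that $\rho(0,t)\gtrsim\rho(0,t^\circ)\gg\delta^3$.

By \eqref{invc} and \eqref{kappa}, the density at the origin drops by the factor $\theta^{16m}\delta^{O(\alpha)}$ between $t^\circ$ and $t_{n+1}^\circ$. Hence
\[
s^{n+1}\rho(0,t_{n+1}^\circ)=\delta^{2-10\sigma+16m\sigma+p_n/b+O(\alpha)}.
\]
By \eqref{b}, this is (S3) with $p_{n+1}=p+p_n/b+O(\alpha)$.

For (S4), note that $A(t_{n+1}^+)=A^++O(\delta^{0.3})$ by \eqref{after}, and
\[
A^+=P\big(Z-\zeta^{-1}w_mw_m^\dagger+B_1+o(1)\big)Q .
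\]
We have $\|(Z|_U)^{-1}\|\lesssim\theta^8$, and the other terms are $O(\theta^{-2})$. Take the Schur complement with respect to $U$. On bounded sets, the resolvent of $A^+$ is within $o(1)$ of the resolvent of the compression of $B_1-\zeta^{-1}w_mw_m^\dagger$ to $U^\perp$, extended by zero, away from the eigenvalues of this compression. The compression is block diagonal. It vanishes on $\bigcap\ker l_j$, equals $1+O(\theta_{n-1})$ on $\cH$, and equals $-1/s+o(1)$ on $r_m$, by \eqref{final}.

On the circle of radius $\theta^{-2}$, the resolvent is $O(\theta^2)$. A contour integral shows that the inverse on the remaining spectral subspace is $O(\theta^2)$. That subspace is within $o(1)$ of $U$. The bound on $(1+\tau A^+)^{-1}$ for $\tau\le s/2$ is the absolute bound on $R$. Multiplying by $s$, to pass to the new unit of time, we obtain (S4) with
\[
F_{\rm new}=m,\qquad I_{\rm new}=H,\qquad H_{\rm new}=\{F,1,\dots,m-1\}.
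\]
The new vectors $r_j$ are the spectral projections of the old ones.

The matrices $r_j\otimes l_j$ have moved by $o(1)$, which is summable in $n$. The $o(1)$ errors in the eigenvalues in (S4) are not passed on from one step to the next. This is because Lemma~\ref{control} uses the exact matrix $A_+$, and \eqref{final} is reached by adjusting the exact focal time.

Finally, consider the particles near the origin at the end of part 2 of a shell, outside the supports of all later layers. At the time $t_*$, their density is comparable to $\rho(0,t^\circ)\delta^{-2}\ge\theta^{-10}K^{-p-1}$, so it exceeds $\theta^{-9}$. The proof of Proposition~\ref{step} is complete.~$\Box$

\appendix
\section{The proof of the stability estimate}\label{app}

We prove Lemma~\ref{stab}. Let $X$ solve \eqref{lag}, with $|\nabla u|\le2\lambda$. Suppose that a periodic function $w$ satisfies
\begin{equation}\label{w}
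w_{tt}=\eps\int\big(\phi([X])[w_t]+\mathsf k(y,y')[w]\big)\rho_0(y')\,dy'+\mathsf f,
\end{equation}
where $\mathsf k$ is symmetric in $y$ and $y'$, and $|\mathsf k|\le C\lambda\phi([X])$. Set
\[
\mathcal D(w)=\eps\iint\phi([X])\,|[w]|^2\rho_0(y)\rho_0(y')\,dy'dy,\qquad
\mathcal E=\int(|w|^2+|w_t|^2)\rho_0\,dy+\lambda\mathcal D(w).
\]
Here $y$ runs over a period cell, and $y'$ over $\R^d$. Symmetrization gives
\[
\frac d{dt}\int|w_t|^2\rho_0\le-\mathcal D(w_t)+C\lambda\,\mathcal D(w)^{1/2}\mathcal D(w_t)^{1/2}
+C\|\mathsf f\|_{L^2}\|w_t\|_{L^2}.
\]
Since $|[X_t]|\le2\lambda|[X]|$, we also have
\[
\frac d{dt}\mathcal D(w)\le C\lambda\mathcal D(w)+2\mathcal D(w)^{1/2}\mathcal D(w_t)^{1/2}.
\]
Therefore
\begin{equation}\label{energy}
\mathcal E'\le C\lambda\mathcal E+\|\mathsf f\|_{L^2}^2,\qquad C=C(d).
\end{equation}
The difference $w=X-\tilde X$ satisfies \eqref{w} as long as $|[w]|\le|[\tilde X]|/2$, with $\mathsf f$ equal to minus the error. This argument needs only Lipschitz velocities. Applied on successive short time intervals, it proves the uniqueness in Theorem~\ref{main}.

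Now work on a time interval on which $\|w\|_{C^2}+\|w_t\|_{C^2}\le\Theta^{-5}$. There, $|\nabla u|\le2\lambda$, the second derivatives of $X$ and $X_t$ are at most $2\Theta$, and \eqref{energy} gives
\begin{equation}\label{L2}
\|w\|_{L^2}+\|w_t\|_{L^2}\le\Theta^{C-q}.
\end{equation}
Let $\mathcal V$ be the volume of the torus, and $N_j=\sup_t\|\nabla^j(X,X_t)\|_{L^2}$. We claim that
\begin{equation}\label{high}
N_j\le c_j'\,\Theta^{Cj}\,\mathcal V,
\end{equation}
where $C=C(d)$, and $c_j'$ may depend on $j$ and $\alpha$. This is clear for $j\le2$.

For $j\ge3$, a derivative of $X$ of order $j$ satisfies \eqref{w}. Each term of the source is an integral over $h=y'-y$. It contains $i$ differences of derivatives of $X$ or $X_t$, a derivative of $\rho_0$ of order $i'$, and a kernel bounded by $c_j'\Theta^{C(i+1)}|h|^{1-i-d-\alpha}$. Here $i+i'\ge2$.

If $i=0$, the term is bounded by the right side of \eqref{high}, because $|[X_t]|$ is at most $C\Theta$ times the period. If $i\ge1$, we use the Gagliardo-Nirenberg inequality and the bound on the second derivatives. Up to a factor $c_j'\Theta^i$, the $L^2$ norm of the product of the differences is bounded both by
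\[
|h|^iN_{j+2-i-i'}\qquad\hbox{and by}\qquad|h|^{i-1}N_{j+1-i-i'}.
\]
We use the first bound for $|h|\le\Theta^{-C}$ and the second otherwise. Derivatives of order $j$ occur only when $i+i'=2$. They then come with a coefficient less than one, and are absorbed into $\mathcal E$. Now \eqref{energy} and induction on $j$ give \eqref{high}.

Take $j$ so large that $\mathcal V^{1/j}\le\Theta$. Interpolation between \eqref{high} and the bound on the second derivatives shows that the derivatives of $X$ and $X_t$ of orders three and four are at most $\Theta^C$. Interpolating again with \eqref{L2}, we obtain
\[
\|w\|_{C^2}+\|w_t\|_{C^2}\le\Theta^{C-q/C}.
\]
For large $q$, this improves the assumption on $w$. Hence $\nabla u$ and $\nabla\rho$ stay bounded, and the solution and the estimates extend to all of $[0,T]$.~$\Box$

\end{document}
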